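\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathscr C}
\newcommand{\ag}{a_{\mathrm{gen}}}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Generic Semicontinuity of Algebraic Dimension}
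\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic dimension of non-K\"ahler compact complex manifolds can drop under specialization. We locate the drops in families, over a base of any dimension, for which the closed holomorphic one-forms of the very general fiber come from its Albanese torus. On the Zariski open set where the number of these forms is minimal, the algebraic dimension is at least its very general value outside a proper analytic subset. Every fiber over that subset has an infinite cyclic cover with an automorphic plurisubharmonic function that is not pluriharmonic. When the first Betti number is at most one, this holds on the entire base with no further hypothesis. The result contains Rao's theorem on limits of $\ddb$-manifolds and also covers the Fujiki--Pontecorvo family, where a drop occurs. The same obstruction governs limits of strongly Gauduchon manifolds. The proof writes the mass of a divisor as the logarithm of the modulus of a holomorphic function and sums this function over all divisor classes.
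\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $B$ be a connected complex manifold of positive dimension. We consider a proper holomorphic submersion
\[
 \pi:\cX\longrightarrow B
\]
whose fibers $X_t$ are connected of dimension $n\ge2$, and write $a(X_t)$ for their algebraic dimensions. A subset of $B$ is \emph{thin} if it lies in a countable union of locally closed complex submanifolds of positive codimension. Over a curve this means countable. The semicontinuity problem asks whether $a(X_t)$ takes a single value $\ag$ outside a thin set, and where it can be smaller than $\ag$.

For K\"ahler fibers it is never smaller; see \cite[\S4]{FP10}. Following D. Popovici \cite{Po13}, a Hermitian metric $\omega$ is \emph{strongly Gauduchon} if $\partial\omega^{n-1}$ is $\bar\partial$-exact. D. Barlet \cite[Theorem~1.0.2]{Ba15} proved semicontinuity near a fiber with such a metric. S. Rao obtained the following global result.

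\begin{thm}[{\cite[Theorem~1.3]{Ra}}]\label{thm:rao}
If $B$ is a disc and all fibers but at most one satisfy the $\ddb$-lemma, then $a(X_t)$ equals its minimum on $B$ outside a countable set.
\end{thm}

A version over an irreducible base, with the $\ddb$-lemma on a dense Zariski open set, is stated in Barlet's earlier preprint \cite{Ba17}. K. Liu--Y. Shen \cite[Lemma~1.3]{LiSh} extended Rao's mass estimate to a dense set of $\ddb$-fibers. In the opposite direction, A. Fujiki--M. Pontecorvo \cite{FP10} found a family of surfaces with $b_1=1$ in which $a(X_t)=1$ for $t\ne0$ and $a(X_0)=0$. We prove a theorem that covers both kinds of behavior and identifies what a fiber must carry for a drop to occur.

Let $p(X)$ be the dimension of the space of closed holomorphic one-forms on $X$. Then
\[
 \dim\Alb(X)\le p(X)\le\tfrac12b_1(X).
\]
The set $B^\circ\subset B$ where $p(X_t)$ is minimal is dense and Zariski open (Lemma~\ref{lem:forms}).

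\begin{defn}
A \emph{cyclic potential} on $X$ is a plurisubharmonic function $u\not\equiv-\infty$ on an infinite cyclic cover of $X$ which is not pluriharmonic and satisfies $u\circ\tau=u+1$ for a generator $\tau$ of the deck group.
\end{defn}

The model is $\log|z|$ for the Hopf manifold $(\C^n\setminus\{0\})/e^{\Z}$. Our main result is the following.

\begin{thm}[Generic semicontinuity]\label{thm:main}
Assume that the set of $t$ with $\dim\Alb(X_t)=p(X_t)$ is not thin. Then there are an integer $\ag$ and a nowhere dense closed analytic subset $Z$ of $B^\circ$ such that:
\begin{enumerate}[$(i)$]
\item $a(X_t)=\ag$ outside a thin subset of $B$;
\item $a(X_t)\ge\ag$ for every $t\in B^\circ\setminus Z$;
\item $X_t$ has a cyclic potential for every $t\in Z$.
\end{enumerate}
\end{thm}

No Hodge decomposition is assumed, even in degree one: the difference $b_1-2p$ is arbitrary.

\begin{cor}\label{cor:cases}
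Theorem~\ref{thm:main} applies in each of the following cases:
\begin{enumerate}[$(a)$]
\item $b_1(X_t)\le2$;
\item one fiber has no nonzero closed holomorphic one-form;
\item $a(X_t)\ge n-1$ on a set that is not thin;
\item one fiber satisfies the $\ddb$-lemma.
\end{enumerate}
If $b_1\le1$, then $B^\circ=B$. In case $(d)$, $B^\circ=B$ and $Z=\varnothing$.
\end{cor}

Case $(d)$ contains Theorem~\ref{thm:rao}. By case $(a)$, in every family over a disc with $b_1=1$ the drops form a closed discrete set. The Fujiki--Pontecorvo family shows that this set can be nonempty.

Two further results need no assumption on the Albanese torus. The first replaces $\bar\partial$-exactness in Barlet's theorem by the weaker condition of $d$-exactness, at points of $B^\circ$. The second replaces the $\ddb$-lemma in Theorem~\ref{thm:rao} by the strongly Gauduchon condition, and is not restricted to $B^\circ$.

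\begin{thm}\label{thm:exact}
Let $t_0\in B^\circ$, and suppose that $X_{t_0}$ has a Hermitian metric $\omega$ with $\partial\omega^{n-1}$ $d$-exact. Then on a neighbourhood of $t_0$ the function $a(X_t)$ equals its minimum outside a thin set. If $B^\circ=B$ and every fiber has such a metric, this holds on all of $B$.
\end{thm}

\begin{thm}\label{thm:sG}
Suppose that the fibers over a dense Zariski open subset of $B$ are strongly Gauduchon. Then $a(X_t)$ takes a single value $\ag$ outside a thin set, and every fiber with $a(X_t)<\ag$ has a cyclic potential.
\end{thm}

We do not prove generic semicontinuity for completely arbitrary families. Section~\ref{s:scope} says what remains open.

We now outline the proof. As in \cite{Ba15,Ra}, the problem is properness of components of the relative divisor space. We construct a holomorphic function $g$ on that space such that $-\log|g|$ is comparable to the volume. It is the exponential of an Abel--Jacobi integral in the sense of Griffiths \cite{Gr68}, and it complexifies the Gauduchon degree. We then sum powers of $g$ over maximal independent systems of divisors. These series converge because a fiber has only polynomially many divisor classes of bounded volume. By Rad\'o's theorem they are holomorphic, and their common zeros are exactly the points where properness fails. A level structure shows that the monodromy around such a point is finite. Finally, the divisors escaping to infinity sweep out an integral cycle, whose Poincar\'e dual carries the cyclic potential. This last step uses a circular average in place of the phase lemma of \cite{Ra}.

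Section~\ref{s:prelim} collects the tools, Section~\ref{s:proof} contains the proofs, and Section~\ref{s:scope} discusses examples.

\begin{notation}
Complex spaces are reduced and second countable. An irreducible space over an open subset of $B$ is \emph{dominant} if its projection is a submersion at some smooth point. Otherwise its image is thin. Volumes are taken for a fixed Hermitian metric on $\cX$. Locally on $B$, all fibers are identified with one oriented manifold $M$. The symbol $\perp$ refers to the pairing of $H^1(M)$ with $H^{2n-1}(M)$. For an exact form $\beta$ on $M$, we write $d^{-1}\beta$ for its coexact primitive with respect to a fixed Riemannian metric.
\end{notation}

\section{Cycle spaces, Gauduchon forms, and closed one-forms}\label{s:prelim}

\subsection{The relative divisor space}

Let $\sC$ be the Barlet space of pairs $(t,D)$, where $D$ is an effective divisor on $X_t$, possibly zero. Let $\mu:\sC\to B$ be the projection. For $V\subset B$ put $\sC_V=\mu^{-1}(V)$, and let $\sC_V^k$ be its $k$-fold fiber product over $V$. We write $\mu$ for every projection to the base.

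We use the following standard facts \cite{BM19}. Addition of cycles is holomorphic, and integration of a continuous form over cycles is continuous. A holomorphic map from a manifold $S$ to $\sC$ defines an effective divisor on $\cX\times_BS$ containing no fiber. By Bishop's theorem, a closed subset of $\sC$ is compact if it lies over a compact subset of $B$ and has bounded volume.

\begin{defn}
A connected open set $V\subset B$ is \emph{good} if every dominant irreducible component of $\sC_V$ is proper over $V$. The \emph{nonproper locus} $P$ is the complement of the union of all good sets.
\end{defn}

Connected open subsets of good sets are good. The second part of the next lemma is a variant of \cite[Proposition~4.0.8]{Ba15} that involves only dominant components; compare also \cite{LS77}.

\begin{lemma}\label{lem:good}
\begin{enumerate}[$(i)$]
\item If $V$ is good, every dominant irreducible closed analytic subset of $\sC_V^k$ is proper and surjective over $V$.
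\item On each connected open subset of $B\setminus P$, the function $a(X_t)$ equals its minimum outside a thin set.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(i)$, each of the $k$ projections of the subset lies in a dominant component of $\sC_V$. This gives properness, and Remmert's theorem gives surjectivity.

For $(ii)$, set
\begin{equation}\label{eq:Q}
 Q_a=\Bigl\{(t,D)\in\sC:\ h^0(X_t,\mathcal O(kD))\ge\tbinom{k+a}{a}\text{ for all }k\ge1\Bigr\}.
\end{equation}
This set is closed and analytic, by Grauert's semicontinuity theorem on resolutions of the components of $\sC$ and by Remmert's theorem. Moreover,
\[
 \mu(Q_a)=\{t:a(X_t)\ge a\}.
\]
Indeed, given $a$ algebraically independent meromorphic functions, take for $D$ the sum of their polar divisors. Conversely, the inequalities in \eqref{eq:Q} force $D$ to have Iitaka dimension at least $a$.

By $(i)$, the intersection of $\mu(Q_a)$ with a good set $V$ is either thin or all of $V$. Hence $a(X_t)$ equals its minimum on $V$ outside a thin set. These minima agree on overlapping good sets, which proves $(ii)$.
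\end{proof}

\subsection{Counting divisor classes}

Let $X$ be a compact connected complex manifold. Let $N(X)$ be the quotient of its divisor group obtained by identifying any two members of an analytic family of effective divisors over a compact connected Riemann surface.

\begin{lemma}\label{lem:count}
The group $N(X)$ is finitely generated. The number of classes containing an effective divisor of volume at most $R$ is bounded by a polynomial in $R$.
\end{lemma}

\begin{proof}
Choose a smooth modification $\nu:X'\to X$ and a holomorphic algebraic reduction $f:X'\to Y$. Here $Y$ is a projective manifold and $f$ has connected fibers \cite{Ue75}. By the theorem of Fischer--Forster \cite{FiFo}, only finitely many prime divisors of $X'$ map onto $Y$; see also \cite{Fj82}. Let $Y^0$ be a dense Zariski open set over which $f$ is smooth. Let $\mathcal E$ be the finite set of prime divisors which map onto $Y$ or into $Y\setminus Y^0$. Let $Y^1$ be the union of those of their images which have codimension at least two.

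A prime divisor outside $\mathcal E$ is the closure of $f^{-1}(A\cap Y^0)$ for a prime divisor $A$ of $Y$. Thus, for $D\ge0$ on $X$,
\[
 \nu^*D=S+(f^*A-S').
\]
Here $S$ is the part of $\nu^*D$ supported in $\mathcal E$, the divisor $A$ is effective, and $0\le S'\le f^*A$ is a combination of members of $\mathcal E$ lying over $Y^1$. The operation $\nu_*f^*$ takes families of divisors over a curve to such families. Hence $N(X)$ is a quotient of $\Z^{\mathcal E}\oplus\operatorname{NS}(Y)$.

Pullback of closed positive $(1,1)$-currents by a surjective holomorphic map of compact connected manifolds is weakly continuous \cite{Me96}, and the currents of mass one form a compact set. Therefore $\nu^*$ and $f^*$ increase masses by a bounded factor. Also, the mass of $f^*T$ on $f^{-1}(Y\setminus Y^1)$ is lower semicontinuous in $T$. It is positive for $T\ne0$, since $T$ cannot be supported in $Y^1$. So it is at least a fixed multiple of the mass of $T$. On that open set $f^*A\le\nu^*D$.

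It follows that the volumes of $S$, $A$ and $S'$ are $O(\Vol D)$. This leaves polynomially many choices for the element $(S-S',[A])$ of $\Z^{\mathcal E}\oplus\operatorname{NS}(Y)$.
\end{proof}

\subsection{Gauduchon forms and cyclic potentials}

The closed holomorphic one-forms on $X$ are identified with
\[
 F(X)=\ker\bigl(H^1(X,\C)\to H^1(X,\mathcal O)\bigr).
\]
Pluriharmonic functions on $X$ are constant, so $F(X)\cap\overline{F(X)}=0$. Thus
\[
 E(X):=\re F(X)\subset H^1(X,\R)
\]
has dimension $2p(X)$, and the period map $H_1(X,\R)\to F(X)^*$ is onto. We have
\begin{equation}\label{eq:alb}
 \dim\Alb(X)=p(X)\iff E(X)\text{ is defined over }\Q.
\end{equation}
Indeed, the left side makes $E(X)$ the pullback of $H^1(\Alb(X),\R)$. The right side makes the image of $H_1(X,\Z)$ a lattice in $F(X)^*$.

A \emph{Gauduchon form} is a positive definite $(n-1,n-1)$-form $G$ with $\ddb G=0$. Such forms exist by \cite{Ga77}. Write
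\[
 2\partial G=dG+i\eta_G,\qquad \delta(G):=[\eta_G]\in H^{2n-1}(X,\R).
\]
The form $\eta_G$ is real and closed, and $\delta(G)=0$ exactly when $\partial G$ is $d$-exact. If $\alpha$ is a closed real one-form with local primitives $u$, then $\theta_\alpha=i\ddb u$ is a global form. Stokes' theorem gives
\begin{equation}\label{eq:degree}
 \int_X\alpha\wedge\eta_G=-2\int_X\theta_\alpha\wedge G.
\end{equation}
We use Lamari's lemma \cite[Lemme~3.3]{Lm99}: if a smooth real $(1,1)$-form $\theta$ satisfies $\int\theta\wedge G\ge0$ for every Gauduchon form $G$, then $\theta+i\ddb v\ge0$ for some real distribution $v$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}[$(i)$]
\item The classes $\delta(G)$ form a nonempty open cone in $E(X)^\perp$.
\item If an integral $(2n-1)$-cycle $\Gamma$ satisfies $\int_\Gamma\eta_G<0$ for all $G$, then $X$ has a cyclic potential.
\item If $\delta(G)=0$ for some $G$, then $X$ has no cyclic potential.
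\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The map $\delta$ is linear on the real $\ddb$-closed $(n-1,n-1)$-forms, and positivity is an open condition. So it suffices to show that the annihilator of all $\delta(G)$ is $E(X)$. It contains $E(X)$ by \eqref{eq:degree}. If $[\alpha]$ lies in it, Lamari's lemma gives a positive current $\theta_\alpha+i\ddb v$ of mass zero. Then $\alpha+dv$ has pluriharmonic local primitives, so $[\alpha]\in E(X)$.

$(ii)$ Choose $\alpha$ such that $\int_\Gamma\beta=\int_X\alpha\wedge\beta$ for all closed $\beta$. Its class is integral and nonzero. After division by a positive integer, $\alpha$ has a primitive $u_0$ on an infinite cyclic cover with $u_0\circ\tau=u_0+1$. By \eqref{eq:degree} and Lamari's lemma, some current $\theta_\alpha+i\ddb v$ is positive and nonzero. Take $u=u_0+v$.

$(iii)$ Let $u$ be a cyclic potential. Choose a smooth $u_0$ with the same automorphy and put $\alpha=du_0$. Since $u-u_0$ descends to $X$, we get $\int i\ddb u\wedge G=\int\theta_\alpha\wedge G=0$. So $u$ is pluriharmonic, a contradiction.
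\end{proof}

\subsection{Abel--Jacobi integrals in families}

Let $U\subset B$ be a small coordinate ball with center $0$. Choose a smooth trivialization $\cX_U\simeq M\times U$ in which every $\{x\}\times U$ is a complex submanifold \cite[Proposition~9.5]{Vo02}. Then
\[
 T^{0,1}X_t=(1+\varphi_t)T^{0,1}X_0,
\]
where $\varphi_t:T^{0,1}X_0\to T^{1,0}X_0$ is holomorphic in $t$ and $\varphi_0=0$. Along $X_t$, the differential of the projection $\cX_U\to M$ is complex linear for the structure of $X_t$.

A \emph{closed family} is a family $\Psi_t$ of smooth closed $(2n-1)$-forms on $M$, holomorphic in $t$, such that $\Psi_t$ has type $(n,n-1)$ on $X_t$.

\begin{lemma}\label{lem:forms}
For $U$ small and every $t\in U$, each closed $(n,n-1)$-form on $X_t$ belongs to a closed family over $U$. The classes of these forms fill $F(X_t)^\perp$. Consequently, the sets $\{t:p(X_t)\ge k\}$ are analytic. Near a point of $B^\circ$, the spaces $F(X_t)^\perp$ form a holomorphic bundle with a frame given by closed families.
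\end{lemma}

\begin{proof}
Fix a Hermitian metric on $X_0$. Contraction with its volume form identifies divergence-free $(0,1)$-vector fields on $X_t$ with closed $(n,n-1)$-forms. Let $\nabla''$ be the $(0,1)$-part of the gradient on $X_0$, and put
\[
 L_t=\dv\circ(1+\varphi_t)\circ\nabla''.
\]
The operator $L_0=-\partial^*\partial$ is elliptic and self-adjoint, and its kernel consists of the constants. For small $t$, the operator $L_t$ is therefore elliptic and invertible on functions of mean zero. By elliptic regularity, its inverse is holomorphic in $t$ on every H\"older space. For a smooth $(0,1)$-field $v$ on $X_0$, the fields
\[
 v_t=(1+\varphi_t)\bigl(v-\nabla''L_t^{-1}\dv((1+\varphi_t)v)\bigr)
\]
give a closed family. If $(1+\varphi_t)v$ is divergence-free for a given $t$, it equals $v_t$. This proves the first assertion.

By Serre duality, a class in $H^1(M,\C)$ annihilates all closed $(n,n-1)$-forms on $X_t$ exactly when it lies in $F(X_t)$. Thus $v\mapsto[v_t]$ is a holomorphic family of linear maps to $H^{2n-1}(M,\C)$, of rank $b_1-p(X_t)$. The remaining assertions follow.
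\end{proof}

We regard divisors as integral cycles on $M$. By Federer--Fleming \cite[\S\S6--7]{FeFl}, a sequence of integral cycles of bounded mass tending weakly to zero eventually bounds integral chains with masses tending to zero. Let $s\mapsto(\mu(s),D_s)$ be a holomorphic map from a manifold $S$ to $\sC_U$. For $s$ near $s_0$ there is then a chain $\Gamma_s$ of small mass with $\partial\Gamma_s=D_s-D_{s_0}$. Integral cycles of small mass have zero real homology class. So the integral of a closed form over $\Gamma_s$ is independent of the choice and continuous in $s$. Adding such chains defines the chain \emph{swept out} along a path in $S$.

\begin{lemma}\label{lem:AJ}
For a closed family $\Psi_t$, the function $s\mapsto\int_{\Gamma_s}\Psi_{\mu(s)}$ is holomorphic.
\end{lemma}

\begin{proof}
The function $\rho(s,t)=\int_{\Gamma_s}\Psi_t$ is continuous, and holomorphic in $t$. By Riemann's extension theorem we may work on a dense Zariski open subset of $S$. We may thus assume that resolutions of the components of the total divisor are submersive over $S$. Then $d_s\rho(s,t)$ is the sum, with multiplicities, of the fiber integrals of the pullbacks of $\Psi_t$ to these resolutions. For $t=\mu(s)$, each pullback has type $(n,n-1)$ at all points over $s$, because the map to $M$ has complex linear differential there. The fibers have dimension $n-1$, so $d_s\rho(s,t)$ has type $(1,0)$ at $t=\mu(s)$.
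\end{proof}

\section{Holomorphic masses and componentwise properness}\label{s:proof}

Fix a point $0\in B^\circ$. A Gauduchon form $G$ on $X_0$ is \emph{admissible} if $\delta(G)\in E(X_t)^\perp$ for all $t$ near $0$. It is \emph{integral} if $\eta_G$ has periods in $2\pi\Z$. In Sections~\ref{ss:mass}--\ref{ss:disc} we assume that $X_0$ has an integral admissible form $G$, and $U$ is a small ball about $0$.

\subsection{A holomorphic mass}\label{ss:mass}

\begin{prop}\label{prop:mass}
There are continuous functions $h:\sC_U\to[0,\infty)$ and $g:\sC_U\to\C^*$, with $|g|=e^{-h}$, such that:
\begin{enumerate}[$(i)$]
\item $C^{-1}\Vol\le h\le C\Vol$ for a constant $C$; in particular, $(\mu,h):\sC_U\to U\times\R$ is proper;
\item on any manifold mapping holomorphically to $\sC_U$, $h$ is pluriharmonic and $g$ is holomorphic;
\item on each fiber, $h$ and $g$ come from homomorphisms $N(X_t)\to\R$ and $N(X_t)\to\C^*$.
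\end{enumerate}
\end{prop}

\begin{proof}
The class of $2\partial G$ is $i\delta(G)$, which lies in $F(X_t)^\perp$ for every $t\in U$. Extend $2\partial G$ to a closed family. Correcting it by the frame in Lemma~\ref{lem:forms}, we obtain a closed family with $\Psi_0=2\partial G$ and constant class. Put
\[
 \Theta_t=G+d^{-1}(\Psi_t-\Psi_0),\qquad\text{so that}\qquad\Psi_t=d\Theta_t+i\eta_G.
\]
Since $G$ is integral, $\partial\Gamma\mapsto\exp(-i\int_\Gamma\eta_G)$ is a well-defined character on integral boundaries. The circle group is divisible, so it extends to a character $\chi$ on all integral $(2n-2)$-cycles. Define
\[
 h(t,D)=\re\int_D\Theta_t,\qquad g(t,D)=\chi(D)\exp\Bigl(-\int_D\Theta_t\Bigr).
\]
Both are continuous, the second by the Federer--Fleming theorem. The form $\Theta_0=G$ is positive on complex hyperplanes of $TX_0$. By compactness, $\re\Theta_t$ is uniformly positive on those of $TX_t$ for small $t$. This and Bishop's theorem give $(i)$.

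With $t=\mu(s)$, Stokes' theorem gives
\[
 \int_{D_s}\Theta_t+i\int_{\Gamma_s}\eta_G=\int_{D_{s_0}}\Theta_t+\int_{\Gamma_s}\Psi_t.
\]
The right side is holomorphic in $s$ by Lemma~\ref{lem:AJ}, which proves $(ii)$. Finally, $h$ is additive and $g$ is multiplicative. By $(ii)$ they are constant along compact connected curves, which proves $(iii)$.
\end{proof}

\subsection{Independent systems of divisors}\label{ss:polar}

On $\sC_U^k$, let $h_i$ and $g_i$ be the functions $h$ and $g$ of the $i$-th divisor, and put $m=h_1+\dots+h_k$.

\begin{lemma}\label{lem:local}
Let $Y$ be the disjoint union of resolutions of a nonempty collection of dominant components of $\sC_U^k$.
\begin{enumerate}[$(i)$]
\item Each connected component $K$ of a fiber $\mu^{-1}(t)\subset Y$ is compact, so all $h_i,g_i$ are constant on it. For every small ball $V$ about $t$, the connected component $Y'$ of $\mu^{-1}(V)$ containing $K$ is proper and surjective over $V$, with fiber $K$ over $t$.
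\item The function $\psi(t)=\sup\{-m(y):y\in Y,\ \mu(y)=t\}$ is plurisubharmonic on $U$. The set $U\setminus\mu(Y)=\{\psi=-\infty\}$ is closed and pluripolar.
\end{enumerate}
\end{lemma}

\begin{proof}
Irreducible components are locally finite, so $(\mu,m):Y\to U\times\R$ is proper. Thus $m$ attains its minimum on $K$. Being pluriharmonic, it is constant there, and $K$ is compact. Choose a relatively compact neighbourhood $O$ of $K$ whose closure meets the fiber only in $K$. If $V$ avoids $\mu(\partial O)$, then $Y'\subset O$ is proper over $V$. It is dominant, hence surjective. This proves $(i)$ and shows that $\mu(Y)$ is open.

Properness of $(\mu,m)$ makes $\psi$ upper semicontinuous. If $\psi(t)>-\infty$, choose $K$ on which the supremum is attained. Let $Y'\to T\to V$ be the Stein factorization, and let $e$ be the degree of $T\to V$. The function $m$ descends to $T$. Its trace on $V$ is continuous and is pluriharmonic off the critical values, hence everywhere. We have $\psi\ge-e^{-1}\tr m$ on $V$, with equality at $t$. This gives the submean inequality at $t$.
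\end{proof}

Call a dominant component of $\sC_U^k$ \emph{free} if $h_1,\dots,h_k$ are linearly independent over $\Q$ on it. Let $Y_k$ be the disjoint union of resolutions of all free components, with $Y_0=U$.

\begin{prop}\label{prop:polar}
There is a largest $r$ with $Y_r\ne\varnothing$, and
\[
 P\cap U=U\setminus\mu(Y_r).
\]
In particular, $P\cap U$ is pluripolar.
\end{prop}

\begin{proof}
Let $0\ne q\in\Z^k$. The submersive locus of $Y_k\to U$ is covered by countably many product charts. On each of them, $\sum q_ih_i$ is the pullback of a nonzero real-analytic function on the base, by Lemma~\ref{lem:local}$(i)$. By Sard's theorem and Lemma~\ref{lem:local}$(ii)$, almost every $t$ therefore has the following property: each nonempty $Y_k$ has a point over $t$ at which the numbers $h_1,\dots,h_k$ are independent over $\Q$. Proposition~\ref{prop:mass}$(iii)$ gives $k\le\operatorname{rank}N(X_t)$. So $r$ exists by Lemma~\ref{lem:count}.

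The set $\mu(Y_r)$ is dense. By Lemma~\ref{lem:good}$(i)$, it contains every good subset of $U$.

Conversely, let $t\in\mu(Y_r)$ and take $Y'\to V$ as in Lemma~\ref{lem:local}. Let $\widetilde\Lambda$ be a resolution of a dominant component $\Lambda$ of $\sC_V$. Choose points of $Y'$ and $\widetilde\Lambda$ over the same parameter, at which both projections are submersions. Let $T$ be the irreducible component of $Y'\times_V\widetilde\Lambda$ through this pair. Its images in both factors have interior points. The map $T\to\widetilde\Lambda$ is proper, hence surjective.

The image of $T$ in $\sC_U^{r+1}$ lies in a dominant component, which is not free. So there is a nontrivial integral relation
\begin{equation}\label{eq:relation}
 q_0h=q_1h_1+\dots+q_rh_r\quad\text{on }T,
\end{equation}
where $h$ refers to the factor $\widetilde\Lambda$. The functions $h_1,\dots,h_r$ are independent on every nonempty open subset of $Y'$, so we may take $q_0>0$. Hence $h$ is bounded on $\Lambda$ over compact subsets of $V$, and $\Lambda$ is proper. Thus $V$ is good. For later use, note that $T\to Y'$ is now also proper and surjective.
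\end{proof}

\subsection{Analyticity of the nonproper locus}

Let $W\subset U\times\C^*$ be the image under $(\mu,g)$ of the union of all dominant components of $\sC_U$. This map is proper. By Lemma~\ref{lem:local}$(i)$, $W$ is a closed hypersurface, and each fiber has finitely many points with $|z|\ge\varepsilon$. Locally on $U$, for suitable arbitrarily small $\varepsilon$, the points with $|z|>\varepsilon$ are the roots of a reduced monic polynomial with holomorphic coefficients.

List the points over $t$ with these multiplicities, so that
\[
 1\ge|z_1(t)|\ge|z_2(t)|\ge\cdots,
\]
and complete the list by zeros if it is finite. The functions $|z_j|$ are continuous.

\begin{lemma}\label{lem:sum}
The sum $\sum_j|z_j(t)|$ is locally bounded on $U$.
\end{lemma}

\begin{proof}
Put $v_k=\sum_{j\le k}\log|z_j|\le0$. Where $z_k\ne0$, this is locally the logarithm of the spectral radius of a holomorphic matrix, namely the $k$-th exterior power of a companion matrix. So $v_k$ is plurisubharmonic on $U$ or identically $-\infty$.

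For almost every $t$, the nonzero $z_j(t)$ are distinct and hence come from distinct classes in $N(X_t)$. Lemma~\ref{lem:count} and Proposition~\ref{prop:mass}$(i)$ then give an integer $N=N(t)$ with
\[
 \log|z_j(t)|\le N-j^{1/N}\qquad\text{for all }j.
\]
A single $N$ works on some compact set $K$ of positive measure. On $K$ we have $v_k\le Nk-\frac12k^{1+1/N}$.

For each compact $L\subset U$ there is $c>0$ such that $\sup_Lv\le c\sup_Kv$ for all plurisubharmonic $v\le0$ on $U$. Otherwise there would be a sequence of such functions with supremum $-1$ on $K$ and with supremum on $L$ tending to $0$. By Hartogs' lemma and the maximum principle, a subsequence would tend to $0$ in $L^1_{\rm loc}$. This contradicts the bound on $K$.

Since $k\log|z_k|\le v_k$, we obtain $\log|z_k|\le c(N-\frac12k^{1/N})$ on $L$.
\end{proof}

\begin{prop}\label{prop:analytic}
The set $P\cap U$ is a nowhere dense analytic subset of $U$.
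\end{prop}

\begin{proof}
Let $W'$ be the image of $Y_r$ under $(\mu,g_1\cdots g_r)$. It is a hypersurface, and addition of divisors shows that it is a union of components of $W$. For $s\ge2$ put
\[
 \Phi_s(t)=\sum_{(t,z)\in W'}z^s,
\]
counting multiplicities. Over a good set, every component of $W'$ is finite. There $\Phi_s$ is a convergent series of holomorphic traces with locally bounded partial sums, by Lemma~\ref{lem:sum}. Hence it is holomorphic on $U\setminus P$.

If $\psi$ is the function of Lemma~\ref{lem:local} for $Y_r$, then $|\Phi_s|\le e^\psi\sum_j|z_j|$. So $\Phi_s$ vanishes on $P$ and is continuous there. By Rad\'o's theorem, it is holomorphic on $U$.

A summable family of nonzero numbers $z$ is determined by its power sums of orders $s\ge2$. Indeed, these are the Taylor coefficients of the function $\lambda\mapsto\sum z^2/(1-\lambda z)$, whose poles are the points $1/z$. Thus all $\Phi_s(t)$ vanish exactly when the fiber of $W'$ is empty. By Proposition~\ref{prop:polar},
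\[
 P\cap U=\{t\in U:\Phi_s(t)=0\text{ for all }s\ge2\}.\qedhere
\]
\end{proof}

\subsection{Finite monodromy over a disc}\label{ss:disc}

Suppose now that $\dim B=1$. By Proposition~\ref{prop:analytic}, we may assume that $U^*=U\setminus\{0\}$ does not meet $P$. A component of $W$ might still have infinitely many sheets over $U^*$, with branch points accumulating at $0$. We exclude this.

\begin{prop}\label{prop:log}
After shrinking $U$, every dominant component $\Lambda$ of $\sC_U$ is proper over $U^*$, and
\[
 h=\nu\log\frac1{|t|}+O(1)\quad\text{on }\Lambda\text{ as }t\to0
\]
for a rational number $\nu=\nu(\Lambda)\ge0$. If $0\in P$, then $\nu(\Lambda)>0$ for some $\Lambda$.
\end{prop}

\begin{proof}
\emph{Step 1: a local system of branches.}
Let $t_1\in U^*$, and take $Y'\to V$ as in the proof of Proposition~\ref{prop:polar}. For $V$ small there is a holomorphic disc $y(s)$ in $Y'$, covering $V$, with $\mu(y(s))=t_1+s^e$.

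For a dominant component of $\sC_V$, relation \eqref{eq:relation} shows that $g^{q_0}\prod g_i^{-q_i}$ has modulus one on $T$. It is therefore a constant $c$. Since $T\to Y'$ is onto, the corresponding component of $W|_V$ has uncountably many points in common with a curve
\[
 \{(t_1+s^e,\gamma(s))\},\qquad \gamma^{q_0}=c\prod_ig_i(y(s))^{q_i},
\]
where $\gamma$ is holomorphic. So it equals that curve. The integer $e$ is the same for all components.

Call $t_1$ a \emph{branch point} if one of these curves is not a graph. The branch points form a closed discrete subset of $U^*$. Off them, the holomorphic germs with graph in $W$ form a locally constant sheaf $\cS$ of countable sets. Its monodromy around each branch point is nontrivial and has finite order.

Let $\cG$ be the local system of multiplicative groups generated by $\cS$. Evaluation at a suitable point $t_*$ is injective on the countable group $\cG$. Its image lies in $g(N(X_{t_*}))$. So $\cG$ is finitely generated by Lemma~\ref{lem:count}.

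\emph{Step 2: the branch points do not accumulate at $0$.}
Let $\ell$ be three times the order of the torsion subgroup of $\cG$. An automorphism $\sigma$ of finite order which is trivial on $\cG/\cG^\ell$ is trivial. Indeed, it is trivial modulo torsion by Minkowski's lemma. Then $\sigma(\gamma)/\gamma$ is the $\ell$-th power of a torsion element, so it equals $1$.

For each of the finitely many cosets $\kappa\in\cG/\cG^\ell$ meeting $\cS$, put
\[
 f_\kappa=\sum_{\gamma\in\cS\cap\kappa}q(\gamma),
\]
where $q$ is a polynomial with $q(0)=0$. Different cosets give disjoint sets of values at $t_*$. Since power sums determine these sets, we can choose $q$ so that the numbers $f_\kappa(t_*)$ are distinct. The product
\[
 \prod_{\kappa\ne\kappa'}(f_\kappa-f_{\kappa'})
\]
is then single-valued and not identically zero. By Lemma~\ref{lem:sum}, it extends holomorphically across the branch points, and then across $0$.

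At a branch point, the monodromy moves some coset $\kappa$ meeting $\cS$ to another coset $\kappa'$, because $\cS$ generates $\cG$. There $f_\kappa$ is a holomorphic function of $s$, and $f_{\kappa'}(s)=f_\kappa(\zeta s)$ for a root of unity $\zeta$. So the product vanishes at every branch point. After shrinking $U$, there are none.

\emph{Step 3: the orbits are finite.}
Lift $\cS$ to the upper half-plane covering $U^*$, so that the monodromy $\sigma$ is $w\mapsto w+1$. For $\gamma\in\cS$, the function $u=-\log|\gamma|$ is nonnegative and harmonic. Put $u_k=u(k+i)$ for $k\in\Z$. The Poisson and Harnack inequalities give
\begin{equation}\label{eq:poisson}
 \sum_{k\in\Z}\frac{u_k}{1+k^2}<\infty.
\end{equation}
The number $u_k$ is the value at $\sigma^k\gamma$ of a fixed homomorphism $\cG\to\R$. Hence $u_k=\sum_\lambda c_\lambda(k)\lambda^k$, a finite sum with nonzero polynomials $c_\lambda$ and $\lambda\ne0$. By \eqref{eq:poisson}, $u_k=O(k^2)$ in both directions, so every $\lambda$ has modulus one. If some $c_\lambda$ were nonconstant, $u_k/k$ would be bounded below by a positive constant on a set of positive integers of positive lower density. This contradicts \eqref{eq:poisson}. So $(u_k)$ is bounded.

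An infinite orbit would give $\sum_k\exp(-u_k)<\infty$ by Lemma~\ref{lem:sum}. The orbit is therefore finite. Thus $\gamma$ is a bounded holomorphic function of a root of $t$, and it equals $t^\nu$ times a unit.

The image of $\Lambda|_{U^*}$ in $W$ is irreducible, so it is the graph of one orbit. This gives properness over $U^*$ and the formula for $h$. If $\nu=0$, then $h$ is bounded over compact subsets of $U$ on the dense set $\Lambda|_{U^*}$, and $\Lambda$ is proper over $U$. If this holds for every $\Lambda$, then $U$ is good.
\end{proof}

\subsection{Escaping divisors}

The next proposition holds for every family over a disc. It needs neither an admissible form nor the condition $0\in B^\circ$.

\begin{prop}\label{prop:escape}
Let $U$ be a disc about $0$. Let $\Lambda\subset\sC_{U^*}$ be an irreducible closed analytic subset which is proper and surjective over $U^*$. If the volume tends to infinity on $\Lambda$ as $t\to0$, then $X_0$ has a cyclic potential.
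\end{prop}

\begin{proof}
We shrink $U$ as needed, replacing $\Lambda$ by a component. Let $Y$ be a resolution of $\Lambda$, with Stein factorization $Y\to T\to U^*$. A loop in $Y$ sweeps out an integral $(2n-1)$-cycle, whose Poincar\'e dual lies in $H^1(M,\R)$. Let $A$ be the span of the classes obtained from loops in a smooth fiber $K$ of $Y\to T$. It does not depend on $K$.

\emph{Step 1: closed families annihilating $A$.}
The space $A$ injects into $H^1(M,\C)/F(X_t)$. We claim that its image is a complex subspace for every $t\in U$.

Suppose first that $K$ lies over $t$. By Lemma~\ref{lem:AJ}, $\Psi\mapsto d\int_{\Gamma_y}\Psi$ is a complex linear map from the closed $(n,n-1)$-forms on $X_t$ to $F(K)$. Since $H_1(K,\R)\to F(K)^*$ is onto, the image of $A$ is the image of the transposed map. So it is complex. Equivalently, the pairing of $A\otimes\C$ with the values at $t$ of closed families has rank $\frac12\dim A$. At any other $t$, this rank is no larger by semicontinuity, and no smaller by injectivity. The claim follows.

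In particular, $F(X_0)+A\otimes\C=F(X_0)\oplus A$ and $A\subset E(X_0)$. Since the rank is constant, every closed $(n,n-1)$-form on $X_0$ annihilating $A$ extends to a closed family annihilating $A$, over a fixed disc. The real parts of the classes of these forms fill $A^\perp$. Indeed, a real class annihilated by all of them lies in $F(X_0)\oplus A$, hence in $A$. Choose such families $\Psi^1_t,\dots,\Psi^q_t$ for which the classes $\re[\Psi^j_t]$ form a basis of $A^\perp$.

\emph{Step 2: a mass formula.}
Let $G$ be any Gauduchon form on $X_0$. By Lemma~\ref{lem:delta}$(i)$, $2\partial G$ annihilates $A$. Extend it to a closed family $\Psi^0_t$ annihilating $A$. There are real-valued real-analytic functions $\kappa_j$, with $\kappa_0=1$ and $\kappa_j(0)=0$ for $j\ge1$, such that
\[
 \beta_t=\sum_{j=0}^q\kappa_j(t)\re\Psi^j_t
\]
is exact. Put $G_t=G+d^{-1}(\beta_t-dG)$. Then $G_0=G$ and $dG_t=\beta_t$. The function $m(y)=\int_{D_y}G_{\mu(y)}$ is comparable to the volume for small $\mu(y)$, so it tends to infinity.

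Let $\Gamma_y$ be swept out along a path from a base point $y_0$ to $y$, and put $\rho_j(y)=\int_{\Gamma_y}\Psi^j_{\mu(y)}$. These functions are multivalued and holomorphic. With $t=\mu(y)$,
\begin{equation}\label{eq:massformula}
 m(y)=\int_{D_{y_0}}G_t+\sum_j\kappa_j(t)\re\rho_j(y).
\end{equation}

The homomorphism $\pi_1(Y)\to H^1(M,\R)/A$ factors through $\pi_1(T)$. Indeed, it kills loops in smooth fibers, and a multiple of a small loop around a critical value in $T$ lifts to the boundary of a disc in $Y$. The fibers are compact and connected, so the $\rho_j$ descend to multivalued holomorphic functions on $T$.

Sum local branches over the sheets of $T\to U^*$. Continuing these traces around $0$ adds $\int_\Gamma\Psi^j_t$, where $\Gamma$ is an integral cycle that depends on the chosen paths but not on $G$. Thus
\[
 \tr\rho_j=\frac{\log t}{2\pi i}\int_\Gamma\Psi^j_t+b_j(t),
\]
with $b_j$ holomorphic on $U^*$. The number $\sum_j\kappa_j(t)\int_\Gamma\Psi^j_t$ is purely imaginary and equals $i\int_\Gamma\eta_G+O(|t|)$. So \eqref{eq:massformula} gives
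\begin{equation}\label{eq:trace}
 \tr m=\frac{\log|t|}{2\pi}\int_\Gamma\eta_G+\re\sum_j\kappa_j(t)b_j(t)+O(1).
\end{equation}

\emph{Step 3: averaging.}
Write $\kappa_j(t)=\widetilde\kappa_j(t,\bar t)$, with $\widetilde\kappa_j$ holomorphic near a closed bidisc of radius $\varepsilon_0$. For $\varepsilon<\varepsilon_0$, Cauchy's theorem shows that the mean of $\kappa_jb_j$ on $|t|=\varepsilon$ is
\[
 \frac1{2\pi i}\oint_{|t|=\varepsilon_0}\widetilde\kappa_j(t,\varepsilon^2/t)\,b_j(t)\,\frac{dt}t.
\]
This stays bounded as $\varepsilon\to0$. Since $\tr m\to+\infty$, equation \eqref{eq:trace} forces $\int_\Gamma\eta_G<0$. As $G$ was arbitrary, Lemma~\ref{lem:delta}$(ii)$ applies.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{prop}\label{prop:final}
Let $B$ have any dimension, let $0\in B^\circ$, and suppose that $X_0$ has an integral admissible Gauduchon form. Then $P$ is a nowhere dense analytic set near $0$. If $0\in P$, then $X_0$ has a cyclic potential.
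\end{prop}

\begin{proof}
The first assertion is Proposition~\ref{prop:analytic}. If $0\in P$, choose a disc $\Delta\subset U$ with $\Delta\cap P=\{0\}$. By Proposition~\ref{prop:polar}, the free components of $\sC_U^r$ restrict to a closed analytic subset of $\sC_\Delta^r$ with image $\Delta\setminus\{0\}$. Lemma~\ref{lem:good}$(i)$ shows that $0$ lies in the nonproper locus of the family over $\Delta$. The Gauduchon form remains admissible for that family. Apply Propositions~\ref{prop:log} and~\ref{prop:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the universal cover of $B^\circ$, the spaces $F(X_t)$ form a holomorphic subbundle of a trivial bundle, of some rank $p$. For each rational subspace $E\subset H^1(M,\R)$ of dimension $2p$, the set where $F(X_t)\subset E\otimes\C$ is analytic. There are countably many such $E$. By \eqref{eq:alb} and the hypothesis, one of these sets is the whole cover. So $E(X_t)$ is locally constant and rational on $B^\circ$.

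By Lemma~\ref{lem:delta}$(i)$, every Gauduchon form on a fiber over $B^\circ$ is admissible, and integral ones exist. Proposition~\ref{prop:final} shows that $Z=P\cap B^\circ$ is analytic and nowhere dense, and it gives $(iii)$. The set $B^\circ\setminus Z$ is connected and has thin complement in $B$. So Lemma~\ref{lem:good}$(ii)$ gives $(i)$ and $(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
We use \eqref{eq:alb}. In case $(a)$, the even-dimensional space $E(X_t)$ is zero or all of $H^1$. It is always zero if $b_1\le1$. In case $(b)$, it is zero on $B^\circ$.

In case $(c)$, let $f:X'\to Y$ be an algebraic reduction of a fiber $X$ with $a(X)\ge n-1$. Its general fiber $C$ is a point or an elliptic curve \cite[\S12]{Ue75}. The kernel of $H^1(X',\R)\to H^1(C,\R)$ is $f^*H^1(Y,\R)$. Indeed, a class in the kernel descends over the smooth locus of $f$, and it vanishes on a multiple of each loop around the discriminant. Now $E(X')/f^*H^1(Y,\R)$ has even dimension, while $H^1(X',\R)/f^*H^1(Y,\R)$ has dimension at most two. So $E(X)=E(X')$ is either $f^*H^1(Y,\R)$ or all of $H^1$.

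In case $(d)$, semicontinuity gives $h^{0,1}(X_t)\le\frac12b_1$ near the given fiber. There $p(X_t)\ge b_1-h^{0,1}(X_t)\ge\frac12b_1$. Since $B^\circ$ is dense, $p(X_t)=\frac12b_1$ on all of $B$. Thus $E(X_t)=H^1$, and Lemma~\ref{lem:delta} excludes cyclic potentials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The form $G=\omega^{n-1}$ is Gauduchon with $\delta(G)=0$, so it is integral and admissible. By Lemma~\ref{lem:delta}$(iii)$ and Proposition~\ref{prop:final}, $t_0\notin P$. Apply Lemma~\ref{lem:good}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sG}]
Let $B'$ be the given open set. In a family of strongly Gauduchon manifolds, every connected component of the relative divisor space is proper \cite[Proposition~3.0.6 and Lemma~3.0.7]{Ba15}. So Lemma~\ref{lem:good} defines $\ag$ as the minimum on $B'$.

Suppose that $a(X_0)<\ag$. Choose a disc $\Delta$ through $0$ with $\Delta\setminus\{0\}\subset B'$. Over $\Delta$, the set $Q_{\ag}$ of \eqref{eq:Q} has a dominant component $\Lambda$. It is proper over the punctured disc, by the result just quoted. It is closed in $\sC_\Delta$ and has no point over $0$. By Bishop's theorem, the volume tends to infinity on it. Apply Proposition~\ref{prop:escape}.
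\end{proof}

\section{Scope and test families}\label{s:scope}

\subsection{The Fujiki--Pontecorvo family}

In \cite[\S1 and Remark~3.2]{FP10}, a half Inoue surface $S_0$ with $a(S_0)=0$ is the limit of elliptic Hopf surfaces $S_t$ blown up at one point. Here $b_1=1$, so Theorem~\ref{thm:main} applies with $B^\circ=B$, and necessarily $0\in Z$. The exceptional set therefore cannot be removed, and it can have codimension one.

Fujiki--Pontecorvo ask how the $(-1)$-curve $E_t\subset S_t$ behaves as $t\to0$. Degenerations of such curves were studied by Dloussky--Teleman \cite{DT12}. Proposition~\ref{prop:log} gives the growth of the area. One elliptic fiber is $C_t+E_t$, where $C_t$ extends to $S_0$. If the areas of the $E_t$ were bounded, the closed set $Q_1$ would have a point over $0$, which is false. Hence
\[
 \Vol(E_t)\asymp\log\frac1{|t|}.
\]

\subsection{A fiber outside the strongly Gauduchon class}

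Let $X$ be the product of a Calabi--Eckmann threefold and a compact quotient of $\mathrm{SL}_2(\C)$ with $b_1>0$. It contains an effective divisor homologous to zero, so it is not strongly Gauduchon. Also $p(X)=0<b_1(X)$, so no deformation of $X$ satisfies the $\ddb$-lemma, by the proof of Corollary~\ref{cor:cases}$(d)$.

Take a Gauduchon metric on the first factor and an invariant metric on the second, which is balanced. The first factor has $b_5=0$, so the product metric has $d$-exact $\partial\omega^{n-1}$. Since $p(X)=0$ is minimal, Theorem~\ref{thm:exact} gives semicontinuity near $X$ in every family containing it.

\subsection{What remains open}

One would like statements $(i)$ and $(ii)$ of Theorem~\ref{thm:main} for every family, with $Z$ analytic in all of $B$. The argument falls short of this in two ways.

First, we do not control how $Z$ accumulates along $B\setminus B^\circ$.

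Second, the subspace $E(X_t)$ may be irrational for very general $t$. If it is still locally constant on $B^\circ$, every Gauduchon form is admissible. The construction of $h$ and Proposition~\ref{prop:polar} do not use integrality. So $a(X_t)$ equals its minimum, outside a thin set, on the complement of a closed locally pluripolar subset of $B^\circ$. If $E(X_t)$ moves with $t$, an admissible form need not exist. Outside the situations of Theorems~\ref{thm:exact} and~\ref{thm:sG}, we then do not know whether a very general value exists.

\end{document}
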